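\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the equality of Hausdorff measure\\
and Hausdorff content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farkas and Fraser proved that, for any system of contracting similarities, the
image of a cylinder of an irreducible subshift of finite type has equal
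Hausdorff measure and Hausdorff content in the critical dimension. We give a
short, self-contained proof of their theorem. In place of the Vitali Covering
Theorem and an exhaustion by infinitely many cylinders, it uses one finite
packing by equal balls, in the manner of Angelevska, K\"aenm\"aki and
Troscheit. We also show by example that the theorem fails for transitive sofic
subshifts, which answers a question of Farkas and Fraser.

\medskip
\noindent\emph{AMS Classification 2020:} primary: 28A78, secondary: 28A80,
37C45.

\noindent\emph{Keywords:} Hausdorff measure, Hausdorff content, self-similar
set, subshift of finite type.
\end{abstract}

\section{Introduction}

The Hausdorff content of a set is computed from arbitrary covers, and its
Hausdorff measure from fine ones. The content is usually the smaller of the two,
even for a circle. Farkas and Fraser \cite{FF} showed that they agree in the
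critical dimension for self-similar sets, and more generally for cylinders of
irreducible subshifts of finite type, however much the pieces overlap. The
purpose of this note is to derive their theorem directly from the definitions.

The idea is as follows. Suppose the content of a set is less than its measure.
Then each small similar copy of the set can be covered for less than its measure,
using only small sets, and the savings on disjoint copies add up. For the sets in
question, finitely many disjoint small copies account for a fixed proportion of
the measure. So a fixed amount is saved at every scale, contrary to the
definition of Hausdorff measure as a limit.

\subsection{Hausdorff measure and Hausdorff content}

For $E\subseteq\R^n$, $s\geq0$ and $0<\delta\leq\infty$, put
\[
\HH^s_\delta(E)=\inf\Big\{\sum_k\diam(U_k)^s \;:\;
E\subseteq\bigcup_kU_k,\ \ \diam(U_k)\leq\delta\Big\},
\]
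where covers are finite or countable. The empty set contributes $0$ to the sum,
and when $s=0$ every other set contributes $1$. The \emph{Hausdorff content} of
$E$ is $\HH^s_\infty(E)$ and its \emph{Hausdorff measure} is
$\HH^s(E)=\lim_{\delta\to0}\HH^s_\delta(E)$. Thus
$\HH^s_\infty\leq\HH^s_\delta\leq\HH^s$. The \emph{Hausdorff dimension}
$\dimH E$ is the least $s\geq 0$ such that $\HH^t(E)=0$ for all $t>s$.

We shall use three basic facts, see \cite{falconer}: each $\HH^s_\delta$ is
subadditive, $\HH^s$ is additive on disjoint Borel sets, and a similarity of
ratio $\rho$ multiplies both $\HH^s$ and $\HH^s_\infty$ by $\rho^s$. Also,
intersecting the members of a cover with $E$ shows that
\begin{equation}\label{small}
\HH^s_\delta(E)=\HH^s_\infty(E)\qquad\text{whenever }\diam(E)\leq\delta.
\end{equation}
Throughout, $B(x,\delta)$ is the closed ball, and a \emph{copy of $E$ of ratio
$\rho$} is the image of $E$ under a similarity of $\R^n$ with ratio
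$\rho\in(0,1)$.

\section{Main results: sets for which $\HH^s_\infty=\HH^s$}

We keep the notation of \cite{FF}. Fix an alphabet $\I=\{0,\dots,M-1\}$ and write
$\I^*$ for the set of non-empty finite words. For $\alpha\in\I^{\mathbb N}$, let
$\alpha|_k=(\alpha_0,\dots,\alpha_{k-1})$, and for $\bi\in\I^*$ let $[\bi]$ be
the set of sequences beginning with $\bi$. Given an $M\times M$ matrix $A$ with
entries in $\{0,1\}$, call a word or sequence \emph{admissible} if $A_{i,j}=1$
whenever $j$ immediately follows $i$ in it. The admissible sequences form the
\emph{subshift of finite type} $\Sigma_A$. The matrix is \emph{irreducible} if
for all $i,j\in\I$ there is $m\geq1$ with $(A^m)_{i,j}>0$. By passing to a
shortest path, one may then take $m\leq M$.

For each $i\in\I$, let $S_i$ be a similarity of $\R^n$ of ratio $r_i\in(0,1)$ with
$S_i([0,1]^n)\subseteq[0,1]^n$. No separation is assumed. For
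$\bi=(i_0,\dots,i_{k-1})$, set $S_{\bi}=S_{i_0}\circ\dots\circ S_{i_{k-1}}$ and
$r_{\bi}=r_{i_0}\cdots r_{i_{k-1}}$. The continuous coding map $\Pi$ sends
$\alpha$ to the single point of $\bigcap_kS_{\alpha|_k}([0,1]^n)$. We consider
the compact sets
\[
F_A=\Pi(\Sigma_A),\qquad F_A^{\bi}=\Pi(\Sigma_A\cap[\bi]),\qquad
G_i=\bigcup_{j\in\I:\,A_{i,j}=1}F_A^j .
\]

\begin{thm}[Farkas and Fraser {\cite[Theorem 2.1]{FF}}]\label{main}
Suppose that $A$ is irreducible and $s=\dimH F_A$. Then, for every $\bi\in\I^*$
and every $i\in\I$,
\[
\HH^s_\infty\big(F_A^{\bi}\big)=\HH^s\big(F_A^{\bi}\big)
\qquad\text{and}\qquad
\HH^s_\infty(G_i)=\HH^s(G_i).
\]
\end{thm}

The proof is in Section \ref{mainproof}. The sets $G_i$ include all self-similar
sets (take every entry of $A$ to be $1$) and all graph-directed self-similar sets
with strongly connected graph (take the edges as the alphabet). We deduce the
theorem from the following statement, which involves no symbolic dynamics and is
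proved in Section \ref{propproof}.

\begin{prop}\label{copies}
Let $K\subseteq\R^n$ be non-empty and compact, and let $s\geq\dimH K$. Suppose
there is $c>0$ such that, for all $x\in K$ and $\delta\in(0,1)$, the set
$K\cap B(x,\delta)$ contains a copy of $K$ of ratio at least $c\delta$. Then
$\HH^s_\infty(K)=\HH^s(K)<\infty$.
\end{prop}

For self-similar sets, the equality is due to Bandt and Graf
\cite[Proposition 3]{BG} under the open set condition, and to Farkas
\cite[Proposition 1.11]{farkas} in general. The proof of Theorem \ref{main} in
\cite{FF} takes the finiteness of $\HH^s(F_A)$ from Falconer's implicit theorems
\cite{implicit}. It then applies the Vitali Covering Theorem infinitely many
times to fill almost all of a cylinder with disjoint copies of itself, and
iterates the resulting infinite system. Liu \cite{liu} recently proved an
analogue for a variant of packing measure. That proof starts from the observation
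that $G_i$ satisfies the hypothesis of Proposition \ref{copies}, and it too
proceeds by exhaustion up to a null set.

The argument closest to ours is that of Angelevska, K\"aenm\"aki and Troscheit
\cite[Theorem 2.1]{AKT}. Assuming only bi-Lipschitz copies in Proposition
\ref{copies}, they prove that $\HH^s\leq C\HH^s_\infty$ on subsets of $K$, for
some constant $C$. We take from them the idea of placing copies in a maximal
packing so as to bound $\HH^s(K)-\HH^s_\delta(K)$ from below. They copy a ball of
excessive measure, and the constants of the packing enter into $C$. We copy $K$
itself and keep the exact ratios. The constants then merely multiply the
difference $\HH^s(K)-\HH^s_\infty(K)$, and so do no harm in showing that it is
zero. The same packing gives finiteness of the measure, as in \cite{implicit}.
No exhaustion, covering theorem or density theorem is needed, and the cases $s=0$
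and $\HH^s(K)=0$ require no separate treatment.

\section{An example where $\HH^s_\infty<\HH^s$}

Farkas and Fraser asked whether the equality can fail for a cylinder of a
transitive subshift, that is, one with a dense orbit \cite[Question 2.2]{FF}. It
can. The example is not used in the proofs below.

Let $X=[0,1]\times\{0\}$ and $Y=\{0\}\times[0,1]$, and define
\[
S_0(x,y)=\Big(\frac x2,\frac y2\Big),\qquad
S_1(x,y)=\Big(\frac{y+1}2,\frac x2\Big),\qquad
S_2(x,y)=\Big(\frac y2,\frac{x+1}2\Big).
\]
Then $X=S_0(X)\cup S_1(Y)$ and $Y=S_0(Y)\cup S_2(X)$. This is a graph-directed
system with two vertices $X$ and $Y$, a loop labelled $0$ at each, an edge
labelled $1$ from $X$ to $Y$, and an edge labelled $2$ from $Y$ to $X$. Let
$\Lambda$ be the sofic subshift of label sequences of infinite paths. It is
transitive, since a single infinite path can contain every finite path.

By uniqueness of graph-directed attractors, $\Pi(\Lambda)=X\cup Y$, which has
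dimension $1$. Every sequence in $\Lambda$ may be preceded by $0$, so the set
$E=\Pi(\Lambda\cap[0])$ equals $S_0(X\cup Y)$. It consists of two perpendicular
segments of length $1/2$ with a common endpoint, and therefore
\[
\HH^1_\infty(E)\leq\diam(E)=1/\sqrt2<1=\HH^1(E).
\]

\section{Proofs}

\subsection{A lemma on disjoint copies}

The following inequality is classical, and goes back to Moran \cite{moran} and
Hutchinson \cite{hutchinson}. We prove it so that the note is self-contained, and
claim no novelty for the argument.

\begin{lma}\label{moran}
Let $K\subseteq\R^n$ be non-empty and compact, and let $s\geq\dimH K$. If $K$
contains pairwise disjoint copies $K_1,\dots,K_N$ of itself, of ratios
$\rho_1,\dots,\rho_N$, then $\sum_j\rho_j^s\leq1$.
\end{lma}

\begin{proof}
We may assume $N\geq2$. Let $\gamma>0$ be the least distance between two of the
copies, and let $t>s$. Since $\HH^t(K)=0$, there is an open cover $\U$ of $K$
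with $\sum_{U\in\U}\diam(U)^t<\gamma^t$, and by compactness a finite one. Among
all finite covers of $K$ satisfying this inequality, choose $\U$ with the fewest
members.

Let $\U_j$ consist of the members of $\U$ which meet $K_j$. No member meets two
copies, so the families $\U_j$ are disjoint and non-empty, and each has fewer
members than $\U$. Pulling $\U_j$ back by the similarity which maps $K$ onto $K_j$
gives a cover of $K$, so minimality yields
$\rho_j^{-t}\sum_{U\in\U_j}\diam(U)^t\geq\gamma^t$. Hence
\[
\gamma^t\sum_j\rho_j^t\ \leq\ \sum_{U\in\U}\diam(U)^t\ <\ \gamma^t .
\]
Divide by $\gamma^t$ and let $t\to s$.
\end{proof}

\subsection{Proof of Proposition \ref{copies}}\label{propproof}

Write $h=\HH^s(K)$ and $h_\delta=\HH^s_\delta(K)$. Given $\delta\in(0,1)$, take a
maximal family of disjoint balls $B(x_1,\delta),\dots,B(x_N,\delta)$ centred in
$K$. In each $K\cap B(x_j,\delta)$ choose a copy $K_j$ of $K$ of ratio
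$\rho_j\geq c\delta$, and put $\theta=\sum_j\rho_j^s$.

By maximality the balls $B(x_j,2\delta)$ cover $K$, so
\begin{equation}\label{one}
h_{4\delta}\ \leq\ N(4\delta)^s\ \leq\ (4/c)^s\,\theta .
\end{equation}
Lemma \ref{moran} gives $\theta\leq1$ for every $\delta$, and hence $h<\infty$.

By \eqref{small} we have $\HH^s_{4\delta}(K_j)=\rho_j^sh_\infty$. The copies are
disjoint and compact, so the rest of $K$ has measure $h-\theta h$. Thus, by
subadditivity,
\begin{equation}\label{two}
h_{4\delta}\ \leq\ \sum_j\HH^s_{4\delta}(K_j)
+\HH^s\Big(K\setminus\bigcup_jK_j\Big)\ =\ h-\theta\,(h-h_\infty).
\end{equation}
Since $h-h_\infty\geq0$, we may combine \eqref{one} and \eqref{two} to get
\[
h_{4\delta}\,(h-h_\infty)\ \leq\ (4/c)^s\,\theta\,(h-h_\infty)
\ \leq\ (4/c)^s\,(h-h_{4\delta}).
\]
Letting $\delta\to0$ gives $h\,(h-h_\infty)\leq0$. As $0\leq h_\infty\leq h$, it
follows that $h_\infty=h$. \qed

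\subsection{Proof of Theorem \ref{main}}\label{mainproof}

If $\bj$ is an admissible word with last letter $i$, then $\Sigma_A\cap[\bj]$
consists of the sequences $\bj\beta$ with $\beta\in\Sigma_A$ and
$A_{i,\beta_0}=1$. Hence
\begin{equation}\label{cyl}
F_A^{\bj}=S_{\bj}(G_i).
\end{equation}
Inadmissible words give the empty set. By scaling, it therefore suffices to prove
the equality for each $G_i$. This set is non-empty and compact, with
$\dimH G_i\leq s$, so we need only find the copies required by Proposition
\ref{copies}. Let $r=\min_jr_j$.

Let $\delta\in(0,1)$ and $x\in G_i$, say $x=\Pi(\alpha)$ with $\alpha\in\Sigma_A$
and $A_{i,\alpha_0}=1$. Let $k\geq1$ be least such that
$r_{\alpha|_k}\leq\delta/\sqrt n$. Then $r_{\alpha|_k}\geq r\delta/\sqrt n$, and
$F_A^{\alpha|_k}$ is a subset of $G_i$ which contains $x$ and has diameter at most
$\delta$. By irreducibility, we can append at most $M$ letters to $\alpha|_k$ to
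obtain an admissible word $\bj$ ending in $i$. By \eqref{cyl},
\[
S_{\bj}(G_i)=F_A^{\bj}\subseteq F_A^{\alpha|_k}\subseteq G_i\cap B(x,\delta)
\qquad\text{and}\qquad r_{\bj}\geq r^{M+1}\delta/\sqrt n .
\]
So Proposition \ref{copies} applies to $G_i$ with $c=r^{M+1}/\sqrt n$. \qed

\end{document}
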